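# A Structurally Flat Triangular Form for All Flat Systems and the Number of Prolongations It Requires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every flat system, with any number of inputs, is static feedback equivalent to a structurally flat triangular form once each input has been prolonged sufficiently often. For $x$-flat affine input systems we give an optimal bound on the number of prolongations. For every $m\ge3$ we also construct $x$-flat systems with $m$ inputs which no static input transformation followed by prolongations renders static feedback linearizable. This settles two questions left open by Hartl, Gstöttner and Schöberl.

## 1 Introduction

Flatness, a notion due to Fliess, Lévine, Martin and Rouchon (1995), underlies many methods for trajectory planning and tracking. A system
$$\dot x=f(x,u)\tag{1}$$
with $n$ states and $m$ inputs is flat if its trajectories are freely parameterized by $m$ functions of $x$, $u$ and finitely many time derivatives of $u$. These functions form a flat output. If they can be chosen to depend on $x$ only, the system is called $x$-flat.

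Many methods for computing flat outputs rest on triangular forms, in which the flat output sits at the top and the other variables are solved for from top to bottom. Examples are the chained form (Martin & Rouchon, 1994) and the extended chained form (Silveira, Pereira da Silva & Rouchon, 2015; Li, Nicolau & Respondek, 2016). Gstöttner, Kolar and Schöberl (2020a) treat an extended chained form fed by two integrator chains of unequal length. Their idea is to single out the input direction of the longer chain by a quadratic algebraic condition, and then to straighten out a flag of involutive distributions built from that direction. Their paper concerns one class of two-input systems. It does not ask whether all flat systems are triangular.

For two inputs, that question is now understood. Every two-input system with a flat output $\varphi(x,u)$ becomes static feedback linearizable after a static input transformation and prolongations of one input (Gstöttner et al., 2020b). Every $x$-flat two-input affine system takes the triangular form of Gstöttner et al. (2024) after finitely many prolongations of each input (Hartl, Gstöttner & Schöberl, 2025).

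For more inputs, Hartl et al. (2026a) give sufficient conditions for linearizability by a minimal number of prolongations. Hartl et al. (2026b) introduce a three-input triangular form $GTF_3$ and leave two questions open.

1. Is every $x$-flat three-input system linearizable by minimal prolongations after a static input transformation?
2. Is $GTF_3$ universal, that is, does every $x$-flat three-input system take this form after finitely many prolongations of each input?

They show that a positive answer to the first question would imply a positive answer to the second.

In this contribution, we prove that the first answer is negative and that the second is nevertheless positive. The positive result holds for all flat systems with any number of inputs. It extends the flag construction of Gstöttner et al. (2020a) to $m$ chains with arbitrary differences in length. The negative result uses their quadratic condition in reverse: we build systems in which this condition dictates the longest chain for every flat output. These systems defeat all input transformations, all prolongation orders and all linearizing outputs, and they show that our bounds are optimal. We also give a necessary and sufficient condition for linearizability by minimal prolongations for any $m$. The positive results start from a flat output, so they are structure theorems and not a flatness test.

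## 2 Notation

We write $h_{[\alpha]}$ for the $\alpha$-th time derivative of $h$ along (1), and $h_{[0,\alpha]}=(h,\dots,h_{[\alpha]})$, which is empty for $\alpha<0$. Multi-indices act componentwise, and $|R|$ is the sum of the entries of $R$. Functions and 1-forms are smooth and depend on finitely many of the coordinates $x,u,u_{[1]},\dots$. Spans are taken over such functions. All statements are local and concern generic points: we pass to a smaller open set whenever this is needed to make a rank constant.

For a system $\Sigma$, let $\Sigma_N$ be the system obtained by prolonging each input $N\ge0$ times. Its state is $(x,u_{[0,N-1]})$ and its input is $u_{[N]}$. We set
$$X_N=\operatorname{span}\{\mathrm dx,\mathrm du_{[0,N-1]}\}.$$
An affine input system (AI-system) has the form $\dot x=a(x)+\sum_j b_j(x)u^j$ with independent $b_1,\dots,b_m$. Static feedback equivalence of AI-systems refers to state diffeomorphisms and invertible input transformations that are affine in $u$.

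A *flat output* is an $m$-tuple $\varphi$ such that all $\mathrm d\varphi^j_{[\alpha]}$ are independent and $x,u$ are functions of finitely many $\varphi^j_{[\alpha]}$. Given a multi-index $R=(r^1,\dots,r^m)\in\mathbb Z^m$, we assign to $\varphi^j_{[\alpha]}$ the *level* $\alpha+1-r^j$ and put
$$Y_l=\operatorname{span}\{\mathrm d\varphi_{[0,R-1+l]}\},\qquad l\in\mathbb Z .$$
The *$l$-symbol* $\sigma_l(\omega)$ of $\omega\in Y_l$ is the row whose $j$-th entry is the coefficient of $\mathrm d\varphi^j_{[r^j-1+l]}$ in $\omega$. This entry is zero if $r^j-1+l<0$. The *level* of a nonconstant function $h$ is the least $l$ with $\mathrm dh\in Y_l$, and its *symbol* is $\sigma_l(\mathrm dh)$ for this $l$. Comparing highest derivatives gives
$$\omega\in Y_l\iff\dot\omega\in Y_{l+1},\qquad \sigma_{l+1}(\dot\omega)=\sigma_l(\omega).\tag{2}$$

For a flat output $\varphi(x)$ of an AI-system, $R$ is, unless stated otherwise, the smallest multi-index such that $x$ is a function of $\varphi_{[0,R-1]}$. Since $u$ is a function of $(x,\dot x)$, we then have $X_N\subset Y_N$ for all $N\ge0$. The relative degree $k^j$ is the least integer for which $\varphi^j_{[k^j]}$ depends on $u$, so $1\le k^j\le r^j$. We write $K=(k^1,\dots,k^m)$ and
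$$\delta=\max_j\,(r^j-k^j),\qquad Q_l=X_0\cap Y_l,\qquad P_l=X_1\cap Y_l .$$
Passing from $\Sigma$ to $\Sigma_N$ adds $N$ to every $r^j$ and $k^j$. It leaves $\delta$ unchanged and replaces $Q_l$ and $P_l$ by $X_N\cap Y_{N+l}$ and $X_{N+1}\cap Y_{N+l}$.

A system is *linearizable by prolongations* if there are an invertible input transformation $v=\Phi(x,u)$, not necessarily affine, and integers $d_j\ge0$ such that the system with state $(x,v^j_{[0,d_j-1]})$ and inputs $v^j_{[d_j]}$ is static feedback linearizable. This means that there are a linearizing output $\psi$ and a multi-index $R'$ such that the new state is diffeomorphically related to $\psi_{[0,R'-1]}$, and the new state and input together to $\psi_{[0,R']}$.

If $\psi=\varphi$, then $R'\ge R$ and hence $\sum_j d_j\ge|R|-n$. When equality can be achieved, we call the system *$\varphi$-linearizable by minimal prolongations*. This is the property in the first question above.

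## 3 Known Results

We recall two results. The first is Theorem 2 of Hartl et al. (2026b), in our notation. We use it only to connect our results with $GTF_3$.

**Theorem 3.1.** *A three-input AI-system with a flat output $\varphi(x)$ is static feedback equivalent to $GTF_3$, with $\varphi$ as top variables, if and only if the codistributions*
$$X_0\cap\big(Y_l+\operatorname{span}\{\mathrm d\varphi_{[0,K-1]}\}\big),\qquad l=-\delta,\dots,0,\tag{3}$$
*are integrable.*

The second is the quadratic condition of Gstöttner et al. (2020a). For a two-input AI-system, let $D_1=\operatorname{span}\{b_1,b_2\}$ and $D_{i+1}=D_i+[a,D_i]$, and let $D_{s+1}$ be the first of these distributions that is not involutive. If the system has their triangular form, the direction $v_p\in D_s$ of the longer chain satisfies
$$[v_p,[a,v_p]]\in D_{s+1}.\tag{4}$$
This is a system of homogeneous quadratic equations for the coefficients of $v_p$. It is closely related to the ruled manifold criterion of Sluis (1993) and Rouchon (1994). The instance we need is proved directly in Section 4.6.

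## 4 A Universal Structurally Flat Triangular Form

Consider an AI-system consisting of $m$ chains of lengths $\kappa_j\ge1$,
$$\dot z_j^1=f_j^1(z,v),\quad\dots,\quad\dot z_j^{\kappa_j-1}=f_j^{\kappa_j-1}(z,v),\quad\dot z_j^{\kappa_j}=v^j,\qquad j=1,\dots,m.\tag{5}$$
Put $z_j^{\kappa_j+1}=v^j$, and call $z_j^{i+1}$ the *successor* of $z_j^i$. Given integers $d_j\ge0$, place $z_j^i$ in *layer* $i-\kappa_j-d_j$. We say that (5) is in *triangular form* if the following holds for every $l$.

* **(T1)** The time derivatives of the states in layer $l-1$ depend only on states and inputs in layers $\le l$.
* **(T2)** The Jacobian of these time derivatives with respect to the successors of these states is invertible.

**Lemma 4.1.** *A system in triangular form is flat with flat output $y=(z_1^1,\dots,z_m^1)$. Take levels with respect to $y$ and $r^j=\kappa_j+d_j$. Then the variables in layer $l$ have level $l$ and independent symbols. Prolonging each $v^j$ exactly $d_j$ times yields a static feedback linearizable system with linearizing output $y$.*

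The proof is given in Appendix A.

*Remark 1.* The Brunovsky form satisfies (T1) and (T2) with all $d_j=0$. The extended chained form with $n$ states does so with $(d_1,d_2)=(n-2,0)$. The form of Gstöttner et al. (2020a) does so with $(d_1,d_2)=(n_2-1,0)$, where $n_2$ is the dimension of its chained subsystem.

As a guiding example, take the following system with ten states and three inputs:
$$\begin{aligned}
\dot p^1&=q^1, &\qquad \dot p^2&=q^2, &\qquad \dot\xi^1&=\xi^2+(q^1)^2+(q^2)^2,\\
\dot q^1&=w+\xi^5u^2, & \dot q^2&=u^2, & \dot\xi^i&=\xi^{i+1},\quad i=2,3,4,\\
\dot w&=u^1, & && \dot\xi^5&=u^3 .
\end{aligned}\tag{6}$$
It has the flat output $(p^1,p^2,\xi^1)$, with a polynomial parameterization. We will see that it is not linearizable by prolongations, and that it takes the triangular form after two prolongations of each input, but not after one.

### 4.1 Characterization of the triangular form

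**Theorem 4.2.** *Let $\Sigma$ be an AI-system with $m$ inputs and a flat output $\varphi(x)$.*

*(a) $\Sigma$ is static feedback equivalent to a triangular form with $z_j^1=\varphi^j$ and $\kappa_j+d_j=r^j$ if and only if all $Q_l$ are integrable. In this case one can arrange that $z_j^i=\varphi^j_{[i-1]}$ for $i\le k^j$.*

*(b) The system $\Sigma_N$ meets this condition whenever $N\ge\delta-1$, and in particular whenever $N\ge n-m-1$.*

Part (a) is the counterpart, for any $m$, of the known criteria for two and three inputs. The main point is part (b), which needs no assumption beyond $x$-flatness.

**Corollary 4.3.** *A system (1) is flat if and only if some $\Sigma_N$ is static feedback equivalent to a triangular form. If there is a flat output $\varphi(x,u_{[0,\nu]})$ with $\nu\ge0$, then $N=n+(m+1)\nu$ suffices.*

*Proof.* The system $\Sigma_{\nu+1}$ is an $x$-flat AI-system with $n+m(\nu+1)$ states. By Theorem 4.2(b), another $n+m\nu-1$ prolongations suffice. The converse follows from Lemma 4.1, since $\Sigma$ and $\Sigma_N$ have the same flat outputs. ∎

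**Corollary 4.4.** *Every $x$-flat three-input AI-system is static feedback equivalent to $GTF_3$ after $\max(0,n-4)$ prolongations of each input.*

*Proof.* Since $\mathrm d\varphi_{[0,K-1]}$ lies in $X_0$, the codistribution (3) equals $Q_l+\operatorname{span}\{\mathrm d\varphi_{[0,K-1]}\}$. It is therefore integrable whenever $Q_l$ is. Apply Theorem 4.2(b), and then apply Theorem 3.1 to the prolonged system. ∎

A system that is not affine becomes affine after one prolongation of each input. Hence the second question has a positive answer.

### 4.2 Determining the inputs to be prolonged

Let $P_l^\infty$ be the largest integrable codistribution contained in $P_l$. It is the last term of the derived flag of $P_l$, so computing it needs only differentiation and linear algebra.

**Theorem 4.5.** *Let $\Sigma$ be an AI-system with $m$ inputs and a flat output $\varphi(x)$.*

*(a) $\Sigma$ is $\varphi$-linearizable by minimal prolongations if and only if*
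$$P_l^\infty+X_0=P_l+X_0\qquad\text{for all } l\le0.\tag{7}$$

*(b) The system $\Sigma_N$ meets this condition whenever $N\ge\delta-2$.*

The inputs to be prolonged are obtained by integrating the $P_l^\infty$. Taking $N=0$ in part (b) shows that the first question has a positive answer for AI-systems with $\delta\le2$, for any number of inputs.

### 4.3 Optimality of the bounds

For $m\ge3$ and $\delta\ge2$, consider the AI-system with states $p,q\in\mathbb R^{m-1}$, $w\in\mathbb R$ and $\xi\in\mathbb R^{\delta+2}$ given by
$$\begin{aligned}
\dot p&=q, &\qquad \dot\xi^1&=\xi^2+|q|^2,\\
\dot q^1&=w+\xi^{\delta+2}u^2, & \dot\xi^i&=\xi^{i+1},\quad i=2,\dots,\delta+1,\\
\dot q^i&=u^i,\quad i=2,\dots,m-1, & \dot\xi^{\delta+2}&=u^m,\\
\dot w&=u^1,
\end{aligned}\tag{8}$$
where $|q|$ is the Euclidean norm. Write $\zeta=\xi^{\delta+2}$. The relations
$$q=\dot p,\qquad \xi^2=\dot\xi^1-|\dot p|^2,\qquad \zeta=\xi^2_{[\delta]},\qquad w=\ddot p^1-\zeta\,\ddot p^2$$
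show that $\varphi=(p,\xi^1)$ is a flat output with $k^j=2$ and $r^j=\delta+2$ for all $j$. Thus the parameter $\delta$ has the meaning given in Section 2.

**Theorem 4.6.** *Let $\Sigma$ be the system (8), and let $N\ge0$.*

*(a) $\Sigma_N$ is static feedback equivalent to a triangular form if and only if $N\ge\delta-1$.*

*(b) $\Sigma_N$ is linearizable by prolongations if and only if $N\ge\delta-2$.*

*For smaller $N$, the respective property fails on every open set, whatever the input transformation, the integers $d_j$ and the output.*

So the bounds $\delta-1$ and $\delta-2$ cannot be improved for any $m\ge3$, even by changing the flat output. For $N=0$ and $\delta\ge3$, part (b) answers the first question in the negative. The system (6) is the case $m=\delta=3$.

### 4.4 Proof of Theorem 4.2

Let $S_l$ and $T_l$ be the spaces of $l$-symbols of the forms in $Q_l$ and $P_l$. Thus $S_l\cong Q_l/Q_{l-1}$, $T_l\cong P_l/P_{l-1}$ and $S_l\subset T_l$. Let $E_l$ be spanned by the unit rows $e_j$ with $1-r^j=l$. The following lemma, proved in Appendix A, assumes no integrability.

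**Lemma 4.7.** *For a flat output $\varphi(x)$ of an AI-system,*
$$T_l=S_{l-1}\oplus E_l,\qquad \sum_{l\le0}(\dim P_l-\dim Q_l)=|R|-n,\qquad \delta\le n-m .$$

Bounds of the last kind are known from Kolar, Schöberl and Schlacher (2016).

***Necessity in (a).*** By Lemma 4.1, the states in layer $l$ have level $l$ and independent symbols. Hence a combination of state differentials lies in $Y_l$ exactly when it involves only layers $\le l$. So $Q_l$ is spanned by the differentials of those states, and it is integrable.

***Sufficiency in (a).*** We construct the variables layer by layer, beginning at $l=\min_j(1-r^j)$. The variables in layer $l$ will have their differentials in $P_l$. The symbols of the states among them will form a basis of $S_l$, and the symbols of all of them a basis of $T_l$. Suppose this has been achieved below $l$.

**Step 1.** For each chain $j$ with a state $z_j^i$ in layer $l-1$, put $c_j=\dot z_j^i$. For each $j$ with $1-r^j=l$, start a new chain and put $c_j=\varphi^j$. By (2) and Lemma 4.7, the symbols of these candidates $c_j$ form a basis of $T_l$.

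**Step 2.** Select candidates whose symbols form a basis of a complement of $S_l$ in $T_l$. A candidate that depends on $x$ only has its symbol in $S_l$, so it is never selected. For each selected $c_j=\dot z_j^i$, end the chain by setting $\kappa_j=i$ and $v^j=c_j$.

**Step 3.** Exactly $\dim S_l$ candidates remain. Those that depend on $x$ only become the states of their chains in layer $l$. Since $Q_l\subset X_0$ is integrable, it is spanned by differentials of functions of $x$. Choose among these functions so as to complete the symbols to a basis of $S_l$, and assign one to each of the other remaining chains. Layer $l$ now has the required properties. This rule also gives $z_j^i=\varphi^j_{[i-1]}$ for $i\le k^j$.

**Step 4.** Since $Q_1=Q_0$, we have $S_1=0$, so every chain has ended by layer 1. Hence $d_j=r^j-\kappa_j\ge0$. The differentials of the states in layers $\le l$ form a basis of $Q_l$, and those of all variables in layers $\le l$ form a basis of $P_l$. As $Q_0=X_0$ and $P_1=X_1$, the map $x\mapsto z$ is a diffeomorphism and $(x,u)\mapsto(z,v)$ is invertible. Each $v^j$ is the time derivative of a function of $x$, so it is affine in $u$.

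**Step 5.** If $z_j^i$ is a state in layer $l-1$, then $\mathrm d\dot z_j^i\in P_l$. This is (T1). The candidates of Step 1 and the variables in layer $l$ give two bases of $P_l/P_{l-1}$, and both contain the top variables of that layer. Hence the Jacobian of the other candidates with respect to the other variables in layer $l$ is invertible. This is (T2).

***Part (b).*** In view of Lemma 4.7, it suffices to prove that
$$X_N\cap Y_l\ \text{ is integrable for all } l\in\mathbb Z \text{ and all } N\ge\max(0,\delta-1).\tag{9}$$

Give $u_{[\beta]}$ the weight $\beta+1$, and give functions of $x$ the weight 0. Since the system is affine, time differentiation maps polynomials in $u,u_{[1]},\dots$ with coefficients depending on $x$ to such polynomials, and it raises the weighted degree by at most one. Now $\varphi^j_{[\alpha]}$ depends on $x$ only for $\alpha<k^j$. For $k^j\le\alpha\le r^j-1+l$, its weighted degree is therefore at most $\alpha-k^j+1\le\delta+l$.

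A form $\sum c_{j\alpha}\,\mathrm d\varphi^j_{[\alpha]}\in Y_l$ belongs to $X_N$ if and only if
$$\sum_{j,\alpha}c_{j\alpha}\frac{\partial\varphi^j_{[\alpha]}}{\partial u^i_{[\beta]}}=0\qquad\text{for all } i \text{ and all }\beta\ge N.\tag{10}$$
The partial derivatives in (10) have weighted degree at most $\delta+l-N-1\le l$. If $l<0$, they vanish, and $X_N\cap Y_l=Y_l$ is integrable.

If $l\ge0$, these partial derivatives depend only on $x$ and $u_{[0,l-1]}$. Because $X_l\subset Y_l$, they are functions of $\varphi_{[0,R-1+l]}$. The linear system (10) then has a basis of solutions depending on these variables only. Consequently, $Q=X_N\cap Y_l$ has a basis of forms $\omega$ with $\mathrm d\omega\in\Lambda^2Y_l$.

Since $X_N$ is integrable, we also have $\mathrm d\omega\equiv0$ modulo $X_N$. The quotient $Y_l/Q$ injects into the space of 1-forms modulo $X_N$, and so does its second exterior power into the second exterior power of that space. Hence $\mathrm d\omega\equiv0$ modulo $Q$. The Frobenius theorem, applied on the manifold with coordinates $\varphi_{[0,R-1+l]}$, gives (9). ∎

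### 4.5 Proof of Theorem 4.5

Let $\mu_l=\dim P_l-\dim Q_l$, which is the rank of $P_l$ modulo $X_0$. Let $\mu_l^\infty\le\mu_l$ be the rank of $P_l^\infty$ modulo $X_0$. The sequence $\mu_l$ is nondecreasing and $\mu_1=m$. By Lemma 4.7, $\sum_{l\le0}\mu_l=|R|-n$.

***Necessity in (a).*** For a linearization by minimal prolongations we have $R'=R$. Thus $\mathrm dv^j_{[d_j]}\in Y_1$, and (2) gives $\mathrm dv^j\in P_{1-d_j}$. Being exact, $\mathrm dv^j$ lies in $P^\infty_{1-d_j}$. The $\mathrm dv^j$ are independent modulo $X_0$, so $\mu_l^\infty\ge\#\{j: d_j\ge1-l\}$. Summation yields
$$\sum_{l\le0}\mu_l^\infty\ \ge\ \sum_jd_j=|R|-n=\sum_{l\le0}\mu_l .$$
Hence $\mu_l^\infty=\mu_l$ for all $l\le0$, which is (7).

***Sufficiency in (a).*** By (7) and $P_1=X_1$, we can successively choose functions $v^1,\dots,v^m$ of $(x,u)$ whose differentials are independent modulo $X_0$, such that the first $\mu_l$ differentials lie in $P_l$ for every $l\le1$. Put $d_j=\#\{l\le0:\mu_l\ge j\}$. Then $\mathrm dv^j\in Y_{1-d_j}$ and $\sum_jd_j=|R|-n$.

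The prolonged state $(x,v^j_{[0,d_j-1]})$ consists of $|R|$ independent functions with differentials in $Y_0$. Since $\dim Y_0=|R|$, these differentials span $Y_0$. Together with the $\mathrm dv^j_{[d_j]}$ they span $Y_1$, for the same reason. So $\varphi$ is a linearizing output of the prolonged system.

***Part (b).*** If $N\ge\delta-2$, then (9) shows that all $X_{N+1}\cap Y_l$ are integrable. Thus $P_l^\infty=P_l$ for the system $\Sigma_N$. ∎

### 4.6 Proof of Theorem 4.6

***Sufficiency.*** This follows from Theorems 4.2(b) and 4.5(b).

***Necessity.*** Both parts reduce to the following statement.

**Proposition 4.8.** *Take levels and symbols with respect to an arbitrary flat output $\psi$ of (8) and an arbitrary multi-index. Let $h^1,\dots,h^m$ be functions of the state of $\Sigma_M$, $M\ge0$, whose symbols are independent and for which $\partial\dot h/\partial u_{[M]}$ is invertible. Then $M\ge\delta-1$.*

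Suppose that $\Sigma_N$ is linearizable by prolongations, with new inputs $v$, linearizing output $\psi$ and multi-index $R'$. Then $\psi$ is a flat output of (8). With levels taken from $\psi$ and $R'$, the $\mathrm dv^j_{[d_j]}$ form a basis of $Y_1$ modulo $Y_0$. By (2), the symbols of $v^1,\dots,v^m$ are independent. Moreover, $\partial\dot v/\partial u_{[N+1]}=\partial v/\partial u_{[N]}$ is invertible. The proposition with $h=v$ and $M=N+1$ gives $N\ge\delta-2$.

Suppose next that $\Sigma_N$ is equivalent to a triangular form. By Lemma 4.1 and the preceding argument, the inputs $v^j=\dot z_j^{\kappa_j}$ have independent symbols. By (2), so do the states $h^j=z_j^{\kappa_j}$. The proposition with $M=N$ gives $N\ge\delta-1$.

*Proof of Proposition 4.8.* Assume that $M\le\delta-2$.

**Step 1.** We show that the level of $\xi^2$ is at least the largest level $\lambda$ of the components of $q$.

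This is where the quadratic condition enters. For the block $\dot p=q$, $\dot\xi^1=\xi^2+|q|^2$ and a direction $\sum\alpha^i\partial_{q^i}$ with constant coefficients, the bracket in (4) equals $-2|\alpha|^2\partial_{\xi^1}$, and this vanishes for no real direction. The precise argument is as follows.

Suppose that $\xi^2$ has level less than $\lambda$. Then $\dot p=q$ and $\dot\xi^1=\xi^2+|q|^2$ have level at most $\lambda$. By (2), $p$ and $\xi^1$ have level at most $\lambda-1$. Their time derivatives are therefore affine in the coordinates $\psi^j_{[\alpha]}$ of level $\lambda$. Choose such a coordinate on which $q$ depends, and let $V$ be the partial derivative with respect to it. Then $Vq\ne0$, whereas $V^2q=0$, $V^2\dot\xi^1=0$ and $V\xi^2=0$. This gives the contradiction
$$0=V^2\big(\xi^2+|q|^2\big)=2\,|Vq|^2 .$$

Adding the same integer to all entries of the multi-index shifts the levels and does not change the symbols. We may thus assume that $\xi^2$ has level 0. Let $\sigma$ be its symbol. Then $p$ and $\xi^1$ have negative level, $q_{[i]}$ has level at most $i$, and $\xi^2_{[i]}$ has level exactly $i$ and symbol $\sigma$.

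**Step 2.** The state of $\Sigma_M$ consists of
$$p,\quad \xi^1,\quad q^1,\quad q^2_{[0,M]},\dots,q^{m-1}_{[0,M]},\quad \xi^2_{[0,\delta-1]},\quad \zeta_{[0,M]},\quad w_{[0,M]} .$$
In a function $h$ of this state, substitute
$$w_{[i]}=q^1_{[i+1]}-\sum_{s=0}^{i}\binom is\,\zeta_{[i-s]}\,q^2_{[s+1]},\qquad i=0,\dots,M.\tag{11}$$
The result is a function $\tilde h$ of the independent variables $p$, $\xi^1$, $q_{[0,M+1]}$, $\xi^2_{[0,\delta-1]}$ and $\zeta_{[0,M]}$.

The variable $\zeta_{[i]}$ has level $\delta+i$. All the other variables have level at most $\delta-1$, because $M+1\le\delta-1$. So if $\tilde h$ depends on some $\zeta_{[i]}$, the symbol of $h$ is a multiple of $\sigma$. Since the symbols of the $h^j$ are independent, at least $m-1$ of the functions $\tilde h^j$ do not depend on $\zeta_{[0,M]}$.

**Step 3.** Let $h$ be one of these $m-1$ functions. Using (11) and $q^2_{[i+1]}=u^2_{[i]}$, we obtain
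$$0=\frac{\partial\tilde h}{\partial\zeta}=\frac{\partial h}{\partial\zeta}-\sum_{i=0}^Mu^2_{[i]}\frac{\partial h}{\partial w_{[i]}},\qquad
0=\frac{\partial\tilde h}{\partial\zeta_{[M]}}=\frac{\partial h}{\partial\zeta_{[M]}}-u^2\frac{\partial h}{\partial w_{[M]}} .$$
The variable $u^2_{[M]}$ is not a state of $\Sigma_M$. Differentiating the first identity with respect to it gives $\partial h/\partial w_{[M]}=0$. The second identity then gives $\partial h/\partial\zeta_{[M]}=0$.

Hence $\dot h$ depends neither on $u^1_{[M]}=w_{[M+1]}$ nor on $u^m_{[M]}=\zeta_{[M+1]}$. So $m-1$ rows of $\partial\dot h/\partial u_{[M]}$ vanish in the same two columns, which contradicts invertibility. ∎

## 5 Examples

### 5.1 Mechanical systems

Consider a mechanical AI-system whose state consists of the configuration and the velocity. Suppose that a flat output $\varphi$ depends on the configuration only, and that the configuration is a function of $\varphi,\dot\varphi,\ddot\varphi$. The planar VTOL aircraft is of this kind.

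Then $k^j\ge2$ and $r^j\le4$, so $\delta\le2$. By Theorem 4.5, the system is $\varphi$-linearizable by minimal prolongations. By Theorem 4.2, it takes the triangular form after at most one prolongation of each input. Neither conclusion depends on the number of inputs or on the degree of underactuation.

### 5.2 Explicit transformation of the ten-state system

For the system (6) with $\varphi=(p^1,p^2,\xi^1)$, we have $K=(2,2,2)$, $R=(5,5,5)$ and $|R|-n=5$. Since $p^1_{[3]}=u^1+u^2u^3+\xi^5u^2_{[1]}$, we find
$$P_{-1}=\operatorname{span}\{\mathrm d\varphi_{[0,2]},\mathrm d\xi^4,\omega\},\qquad
\omega=\mathrm dp^1_{[3]}-\xi^5\mathrm dp^2_{[3]}=\mathrm d(u^1+u^2u^3)+u^2_{[1]}\,\mathrm d\xi^5 .$$
The form $\mathrm d\omega=\mathrm du^2_{[1]}\wedge\mathrm d\xi^5$ does not vanish modulo $P_{-1}$. Hence $P_{-1}^\infty=\operatorname{span}\{\mathrm d\varphi_{[0,2]},\mathrm d\xi^4\}$. Modulo $X_0$, this has rank one while $P_{-1}$ has rank two, so (7) fails. By Theorem 4.6, neither another output nor longer prolongations can help.

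After one prolongation of each input, we may introduce the new inputs
$$v^1=u^1_{[1]}+u^2u^3_{[1]}+2u^3u^2_{[1]}=p^1_{[4]}-\xi^5p^2_{[4]},\qquad v^2=u^2_{[1]}=p^2_{[3]},\qquad v^3=u^3_{[1]} .$$
Prolonging $v^1$ twice and $v^2$ three times gives 18 states, all of which are functions of the 18 variables $\varphi_{[0,5]}$. So $\Sigma_1$ is $\varphi$-linearizable by minimal prolongations.

After two prolongations of each input, we may use the state coordinates
$$z_1=\big(p^1_{[0,3]},\ p^1_{[4]}-\xi^5p^2_{[4]}\big),\qquad z_2=p^2_{[0,3]},\qquad z_3=\big(\xi^1,\dots,\xi^5,u^3,u^3_{[1]}\big),$$
and now take $v=(\dot z_1^5,\dot z_2^4,\dot z_3^7)$ as the input. The system becomes
$$\dot z_1^4=z_1^5+z_3^5\,v^2,\qquad \dot z_3^1=z_3^2+(z_1^2)^2+(z_2^2)^2,$$
with $\dot z_j^i=z_j^{i+1}$ for all other states. This is a triangular form with chain lengths $(5,4,7)$ and $(d_1,d_2,d_3)=(2,3,0)$.

## References

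Fliess, M., Lévine, J., Martin, P., & Rouchon, P. (1995). Flatness and defect of non-linear systems: introductory theory and examples. *International Journal of Control*, 61.

Gstöttner, C., Kolar, B., & Schöberl, M. (2020a). A structurally flat triangular form based on the extended chained form. arXiv preprint, July 2020.

Gstöttner, C., Kolar, B., & Schöberl, M. (2020b). On the linearization of flat two-input systems by prolongations and applications to control design. *IFAC-PapersOnLine*, 53(2).

Gstöttner, C., Kolar, B., & Schöberl, M. (2024). A triangular normal form for x-flat control-affine two-input systems.

Hartl, G., Gstöttner, C., & Schöberl, M. (2025). On triangular forms for x-flat control-affine systems with two inputs.

Hartl, G., Gstöttner, C., & Schöberl, M. (2026a). On the linearization of flat multi-input systems via prolongations. arXiv:2602.17562.

Hartl, G., Gstöttner, C., & Schöberl, M. (2026b). A structurally flat triangular form for three-input systems. arXiv:2604.02510.

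Kolar, B., Schöberl, M., & Schlacher, K. (2016). Properties of flat systems with regard to the parameterization of the system variables by the flat output. *IFAC-PapersOnLine*, 49(18).

Li, S., Nicolau, F., & Respondek, W. (2016). Multi-input control-affine systems static feedback equivalent to a triangular form and their flatness. *International Journal of Control*, 89.

Martin, P., & Rouchon, P. (1994). Feedback linearization and driftless systems. *Mathematics of Control, Signals and Systems*, 7.

Rouchon, P. (1994). Necessary condition and genericity of dynamic feedback linearization. *Journal of Mathematical Systems, Estimation, and Control*, 4.

Silveira, H. B., Pereira da Silva, P. S., & Rouchon, P. (2015). A flat triangular form for nonlinear systems with two inputs: necessary and sufficient conditions. *European Journal of Control*, 22.

Sluis, W. M. (1993). A necessary condition for dynamic feedback linearization. *Systems & Control Letters*, 21.

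## Appendix A. Supplements

### Proof of Lemma 4.1

Let $c$ be the family consisting of the time derivatives of the states in layer $l-1$ and the top variables in layer $l$. Every variable in layer $l$ is either a successor or a top variable. By (T1) and (T2), $c$ is a function of the variables in layers $\le l$, and its Jacobian with respect to those in layer $l$ is invertible. The implicit function theorem and induction on $l$ show that the variables in layer $l$ are functions of $y_{[0,R-1+l]}$.

The states lie in layers $\le0$, and $v^j$ lies in layer $1-d_j$. So for each $M\ge0$, the $|R|+mM$ independent functions $z$ and $v^j_{[0,d_j+M-1]}$ are functions of the $|R|+mM$ functions $y_{[0,R-1+M]}$. The latter are therefore independent, and the differentials of the two families have the same span. Thus $y$ is a flat output. The cases $M=0$ and $M=1$ give the assertion about prolongations.

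Finally, assume that the states in layer $l-1$ have independent $(l-1)$-symbols. By (2), these are also the $l$-symbols of their time derivatives. Their $j$-th entries vanish whenever $y^j$ lies in layer $l$, and such a $y^j$ has the symbol $e_j$. So the $l$-symbols of $c$ are independent. The invertible Jacobian above transfers this independence to the variables in layer $l$. ∎

### Proof of Lemma 4.7

If $\omega\in Q_{l-1}$, then $\dot\omega\in P_l$, and (2) gives $S_{l-1}\subset T_l$. Since $\mathrm d\varphi^j\in X_0$, we also have $E_l\subset S_l\subset T_l$. The rows in $S_{l-1}$ have a vanishing $j$-th entry whenever $1-r^j=l$. Therefore
$$T_l\supset S_{l-1}\oplus E_l .$$
Summed over all $l$, the dimensions on the left give $\dim X_1=n+m$, and those on the right give $\dim X_0+m=n+m$. Hence equality holds for every $l$.

It follows that $\dim P_l=\dim Q_{l-1}+\#\{j:1-r^j\le l\}$, and so
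$$\dim P_l-\dim Q_l=\#\{j:1-r^j\le l\}-\dim S_l .$$
Summing over $l\le0$ gives $|R|-n$.

For the last claim, fix $j$. By the minimality of $r^j$, the space $S_0$ contains a row with a nonzero $j$-th entry. Since $S_l\subset S_{l-1}\oplus E_l$, the same holds for each of the $r^j$ spaces $S_l$ with $1-r^j\le l\le0$. In addition, $e_i\in S_{1-r^i}$ for each $i\ne j$, and these unit rows have a vanishing $j$-th entry. Hence $n=\sum_l\dim S_l\ge r^j+m-1$. As $k^j\ge1$, we obtain $r^j-k^j\le n-m$. ∎
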